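# Automorphisms of Disconnected Gauge Groups and the Existence of CP

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the compact gauge groups, connected or not, for which CP can be defined irrespective of the matter content. The answer is a finite test with one condition for each connected component. Every group with at most two components passes it and has real Clebsch–Gordan coefficients, and this bound is sharp. Among the maximal subgroups of maximal rank in compact simple groups, exactly five types admit no CP. We also give a group which admits CP but whose class-inverting automorphisms all have an outer square, answering a question of Chen, Fallbacher, Mahanthappa, Ratz and Trautner.

## 1 Introduction

Before CP can be imposed on a gauge theory, or broken spontaneously, it has to be defined in a way compatible with the gauge group. Building on refs. [1, 2], Grimus and Rebelo [3] reduced this problem to two requirements, their Conditions A and B. They showed that the contragredient automorphism of the Lie algebra solves both for every matter content. They also constructed "CP bases" with real Clebsch–Gordan coefficients and, for simple groups, Yukawa couplings invariant under both C and CP. Their arguments use the Lie algebra, so they settle the case of connected groups.

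Finite groups behave differently. CP must again act as an automorphism [4, 5], and it conjugates every representation only if that automorphism is class-inverting [6]. Many finite groups have no such automorphism, and a connected group can be broken to one of them [7]. The related problem of real Clebsch–Gordan coefficients goes back to refs. [8, 9]. The classification of ref. [6] left open whether there is a group whose class-inverting automorphisms exist but all square to outer automorphisms (see its sect. 2.3 and footnote 5, and ref. [10]).

Many gauge groups lie between these two extremes. Examples are trinification with its cyclic symmetry, quivers with a gauged permutation of the nodes, theories with gauged charge conjugation [11], and unbroken subgroups of a unified group. As far as we know, no criterion for the existence of CP has been given for this class beyond the definition, which involves infinitely many representations. Recent work on gauging CP assumes a suitable automorphism and proves its main result for connected, simply connected groups [12].

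In this paper we treat all compact Lie groups. We solve Conditions A and B in this generality (Lemma 1 and Theorem I). Our main result, Theorem II, is a finite criterion which is necessary and sufficient for the existence of CP. It contains the existence theorem of ref. [3] and the criterion of ref. [6] as its two limiting cases. Theorems III–V evaluate it for large classes of groups, and Theorem VI answers the question of ref. [6].

**Remarks on the scope:** The group $G$ may contain $U(1)$ factors, may have any global form, and need not be a semidirect product. Its discrete part may equally be a global flavour symmetry. Anomalies are not considered. Lemmas 1 and 2 adapt the known structure theory [13] and Clifford theory [14] of disconnected groups, and we include their short proofs. Standard facts about connected groups are taken from ref. [15].

**Plan of the paper:** Sect. 2 shows by two examples what can go wrong. Conditions A and B are solved in sects. 3 and 4. Sect. 5 contains the criterion and sect. 6 its applications. The order of CP is the subject of sect. 7, and sect. 8 gives our conclusions. Apps. A and B contain the case analysis for Theorem V.

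**Notational remarks:** Representations (reps) are unitary and finite-dimensional, irrep means irreducible rep, and $\sim$ denotes equivalence. The identity component of $G$ is $G_0$, the centre of $G_0$ is $Z$, and $\Gamma=G/G_0$. We fix a maximal torus $T\subset G_0$ with Lie algebra $\mathfrak t$. Weights are characters of $T$, identified with vectors in $\mathfrak t$ by an invariant scalar product. An automorphism $u$ is *class-inverting* if $u(g)$ is conjugate to $g^{-1}$ for all $g$, or equivalently if $D\circ u\sim D^*$ for all irreps $D$. A group is *ambivalent* if the identity is class-inverting. An irrep is *real* if it can be written with real matrices. Finally, $\omega=e^{2\pi i/3}$.

## 2 Examples

**Trinification:** Let $G=SU(3)^3\rtimes\mathbf Z_3$, where the generator $c$ of $\mathbf Z_3$ permutes the factors. Take right-handed fermions in
$$27=(3,\bar 3,1)+(1,3,\bar 3)+(\bar 3,1,3),$$
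together with some singlets of $SU(3)^3$ on which $c$ acts as $\omega$.

Complex conjugation of the three factors commutes with their permutation. An automorphism which extends it must therefore map $c$ into $cG_0$. On the singlets this is incompatible with complex conjugation, since $\omega^*\neq\omega$. Hence the CP transformation of ref. [3] does not extend to $G$.

On the other hand, the exchange of two factors sends $c$ to $c^{-1}$ and $27$ to $\overline{27}$. In this theory parity can be defined although CP cannot, which never happens for a connected group.

**A model without any CP-type symmetry:** Let $G=SO(3)^3\rtimes\mathbf Z_3$ and $j,q\in\{0,1,2\}$. The fields are:

- fermions $\chi_j$ and real scalars $\phi_j$, triplets of the $j$-th factor, on which $c$ acts by $j\to j+1$;
- singlet fermions $N_q$, on which $c$ acts as $\omega^q$;
- a real scalar in $(3,5,1)+(1,3,5)+(5,1,3)$.

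With spinor contractions suppressed, the Yukawa couplings are
$$\mathcal L_Y=\sum_{j,q}Y_{jq}\,N_q\,\chi_j\!\cdot\!\phi_j+h.c.,\qquad Y_{jq}=y_q\,\omega^{jq}. \tag{2.1}$$

Suppose that some CP-type transformation in the sense of ref. [3] is a symmetry. It acts on the Lie algebra by an inner automorphism times a permutation of the factors. The last scalar multiplet forces this permutation to be cyclic. After composing with an element of $G$ we may assume that the action on the Lie algebra is trivial.

By Schur's lemma, $\chi_j$ then goes into its conjugate times a phase, $\phi_j$ goes into $\pm\phi_j$, and the conjugated $N_q$ are mixed by a unitary matrix $U$. Invariance of $\mathcal L_Y$ gives $Y^*=dYU$ with $d$ diagonal and unitary. For $M=YY^\dagger$ it follows that $M^*=dMd^\dagger$, so $M_{10}M_{21}M_{02}$ is real. With $a_q=|y_q|^2$ we find, however,
$$\mathrm{Im}\,(M_{10}M_{21}M_{02})=\mathrm{Im}\,(a_0+\omega a_1+\omega^2a_2)^3=\tfrac{3\sqrt3}{2}(a_0-a_1)(a_1-a_2)(a_0-a_2). \tag{2.2}$$
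Thus, if the three moduli differ, no choice of the phases of the $y_q$ gives a CP-type symmetry. The phase $\omega$ comes from the group, as in the finite-group models of ref. [6].

## 3 Conditions for CP-type transformations

### 3.1 The conditions at the level of the group

Let the right-handed fermions, or the scalars, transform in a rep $D$ on a space $V$. A CP-type transformation reflects space, conjugates the fields and multiplies them by a unitary matrix $U$. It must respect all of $G$, so Conditions A and B of ref. [3] take the form [4, 5]
$$\text{Condition A:}\qquad u\in\mathrm{Aut}(G), \tag{3.1}$$
$$\text{Condition B:}\qquad U D(g)^*U^\dagger=D(u(g))\quad\forall\, g\in G. \tag{3.2}$$
The gauge fields transform with the derivative of $u$. In terms of the antiunitary operator $Jv=Uv^*$, Condition B reads $JD(g)J^{-1}=D(u(g))$. Replacing $J$ by $D(h)J$ composes $u$ with an inner automorphism. Only the class of $u$ modulo inner automorphisms therefore matters for solvability.

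### 3.2 The solution of Condition A

Choose simple roots of $G_0$ and raising operators $X_j$ for them, normalized by $[[X_j,X_j^\dagger],X_j]=2X_j$. An automorphism of $G_0$ is called *pinned* if it preserves $T$ and permutes the $X_j$. We use two standard facts.

1. Every automorphism of $G_0$ is uniquely the product of an inner and a pinned one. A pinned automorphism is determined by its action on $\mathfrak t$.
2. There is a unique automorphism $\theta$ of $G_0$ with
$$\theta(t)=t^{-1}\quad(t\in T),\qquad \theta(X_j)=-X_j^\dagger. \tag{3.3}$$

The automorphism $\theta$ is the Chevalley involution [16], called $\psi^\triangle$ in ref. [3]. By uniqueness it commutes with every pinned automorphism.

Write $\pi(g)$ for conjugation by $g\in G$ restricted to $G_0$, and define
$$E=\{e\in G\mid \pi(e)\text{ is pinned}\}. \tag{3.4}$$
The first fact gives
$$G=G_0E,\qquad G_0\cap E=Z,\qquad E/Z=\Gamma. \tag{3.5}$$
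In particular, $E$ is finite if $G_0$ is semisimple. The group $\Gamma$ acts on $Z$, on $\mathfrak t$ and on the dominant weights.

**Lemma 1:** Up to an inner automorphism, every $u\in\mathrm{Aut}(G)$ restricts on $G_0$ to $\theta\sigma$ with $\sigma$ pinned. The automorphisms with this restriction are exactly the maps
$$u(ge)=\theta\sigma(g)\,w(e)\qquad(g\in G_0,\ e\in E), \tag{3.6}$$
where $w\in\mathrm{Aut}(E)$ satisfies
$$w(z)=\sigma(z)^{-1}\quad(z\in Z),\qquad \pi(w(e))=\sigma\pi(e)\sigma^{-1}. \tag{3.7}$$
For given $\sigma$ there are finitely many of them modulo conjugation by $Z$.

**Proof:** The first claim follows from fact 1. If $u|_{G_0}=\theta\sigma$, then
$$\pi(u(e))=\theta\sigma\,\pi(e)\,(\theta\sigma)^{-1}=\sigma\pi(e)\sigma^{-1}$$
is pinned for $e\in E$. Hence $u$ restricts to an automorphism $w$ of $E$ which obeys eq. (3.7). Conversely, $G$ is the quotient of $G_0\rtimes E$ which identifies the two copies of $Z$. Eq. (3.7) says that the map (3.6) respects both the semidirect product and this identification.

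Two solutions $w$ which induce the same automorphism of the finite group $\Gamma$ differ by a cocycle $\Gamma\to Z$. Coboundaries correspond to conjugation by $Z$. The group $H^1(\Gamma,Z)$ is a compact abelian Lie group annihilated by $|\Gamma|$, so it is finite. $\Box$

## 4 The general solution of Condition B

For a dominant weight $\lambda$, let $V_\lambda\subset V$ be the space of vectors of weight $\lambda$ which are annihilated by all $D(X_j)$. Since $E$ permutes the $X_j$, we have $D(e)V_\lambda=V_{e\lambda}$. The stabilizer $E_\lambda$ of $\lambda$ therefore acts on $V_\lambda$ by a rep $\tau_\lambda$. We call a rep of $E_\lambda$ *admissible* if each $z\in Z$ acts as the scalar $\lambda(z)$. The rep $\tau_\lambda$ is admissible.

**Lemma 2:** Let $\lambda$ run through representatives of the $E$-orbits of dominant weights. By restriction, $G$-intertwiners $V\to V'$ correspond bijectively to families of $E_\lambda$-intertwiners $V_\lambda\to V'_\lambda$, and unitary intertwiners correspond to unitary families. The irreps of $G$ correspond to the pairs $(\lambda,\tau)$ with $\tau$ an admissible irrep of $E_\lambda$.

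**Proof:** Under $G_0$ we have $V\cong\bigoplus_\mu L_\mu\otimes V_\mu$, where $L_\mu$ carries the irrep $D_\mu$ of highest weight $\mu$. A $G_0$-intertwiner $\Phi$ is thus the same as a family of linear maps $V_\mu\to V'_\mu$, and it is unitary exactly when these are.

For $e\in E$ the map $D'(e)\Phi D(e)^{-1}$ is again a $G_0$-intertwiner. Hence $\Phi$ commutes with $E$ if and only if the family does. Such a family is specified by one $E_\lambda$-intertwiner for each orbit. By Schur's lemma, $D$ is irreducible if and only if a single orbit occurs and $\tau_\lambda$ is irreducible.

It remains to realize a given pair $(\lambda,\tau)$. For $e\in E_\lambda$ there is a unique operator $A(e)$ on $L_\lambda$ which implements $\pi(e)$ and fixes the highest weight vector. By uniqueness, $A$ is a rep of $E_\lambda$, trivial on $Z$. Since $\tau$ is admissible, $ge\mapsto D_\lambda(g)A(e)\otimes\tau(e)$ is a well-defined rep of $G_0E_\lambda$. Inducing it to $G$ gives the required irrep. $\Box$

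**Theorem I:** Let $u$ be given by $(\sigma,w)$ as in Lemma 1, and let $D$ be any rep of $G$. By restriction, the solutions $J$ of Condition B correspond bijectively to the families of antiunitary maps $J_\lambda:V_\lambda\to V_{\sigma\lambda}$, one for each orbit, with
$$J_\lambda\,\tau_\lambda(e)\,J_\lambda^{-1}=\tau_{\sigma\lambda}(w(e))\qquad\forall\,e\in E_\lambda. \tag{4.1}$$

**Proof:** Condition B says that $U^*$ intertwines $D$ with the rep $D'(g)=D(u(g))^*$. From eq. (3.3) we obtain
$$D'(X_j)=D(u(-X_j^\dagger))^*=D(\sigma X_j)^*,\qquad D'(t)=D(\sigma(t)^{-1})^*.$$
Therefore $V'_\lambda$ consists of the complex conjugates of the vectors in $V_{\sigma\lambda}$, and $e\in E_\lambda$ acts on it by $\tau_{\sigma\lambda}(w(e))^*$. Now apply Lemma 2. $\Box$

The theorem covers both CP, where $\sigma=\mathrm{id}$, and parity. For connected $G$ we have $E=Z$, and eq. (4.1) only requires $\dim V_\lambda=\dim V_{\sigma\lambda}$. The $J_\lambda$ are then the free horizontal transformations of ref. [3].

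## 5 The existence of CP

### 5.1 CP automorphisms

We call $u$ a *CP automorphism* if $u|_{G_0}=\theta$ and Condition B is solvable for every rep. If there is one, we say that $G$ *admits CP*. Two apparently weaker requirements lead to the same class of groups.

**Lemma 3:** The following are equivalent.

1. For every rep, Conditions A and B have a solution, with $u$ allowed to depend on the rep.
2. $G$ has a class-inverting automorphism.
3. $G$ admits CP.

**Proof:** Clearly 3 implies 1.

Assume 1. For a finite set $S$ of irreps, let $\mathcal A(S)$ be the set of automorphisms, modulo inner ones, with $D\circ u\sim D^*$ for all $D\in S$. Applying 1 to a direct sum in which the members of $S$ have pairwise different multiplicities shows that $\mathcal A(S)$ is not empty.

By Theorem I, the corresponding $\sigma$ permute the highest weights which occur in $S$. Once these span $\mathfrak t$, only finitely many $\sigma$ are possible, and $\mathcal A(S)$ is finite by Lemma 1. Letting $S$ grow, we obtain a decreasing sequence of non-empty finite sets. An element of their intersection is class-inverting.

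Assume 2, with $u$ given by $(\sigma,w)$. The highest weights of an irrep form one orbit, so Theorem I gives $\sigma\lambda\in\Gamma\lambda$ for every dominant $\lambda$. The dominant weights do not lie in a finite union of proper subspaces of $\mathfrak t$. Hence $\sigma=\pi(e)$ for some $e\in E$. Composing $u$ with conjugation by $e^{-1}$ gives a CP automorphism. $\Box$

### 5.2 The criterion

By Lemma 1, the candidates for a CP automorphism are given by the $w\in\mathrm{Aut}(E)$ with
$$w(z)=z^{-1}\quad(z\in Z),\qquad \pi\circ w=\pi. \tag{5.1}$$
For $e\in E$ let $\mathfrak t^e$ be the subspace of $\mathfrak t$ fixed by $e$, and put
$$Z_e=\{z\in Z\mid \lambda(z)=1\text{ for all weights }\lambda\text{ with }e\lambda=\lambda\}. \tag{5.2}$$

**Theorem II:** A compact Lie group $G$ admits CP if and only if some $w$ obeying eq. (5.1) has property (c) below. For each such $w$ the following are equivalent.

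(a) $u(ge)=\theta(g)w(e)$ is a CP automorphism.

(b) $\tau\circ w\sim\tau^*$ for every dominant $\lambda$ and every admissible irrep $\tau$ of $E_\lambda$.

(c) For every $e\in E$ there is an $f\in E$ which acts trivially on $\mathfrak t^e$ and satisfies
$$f\,w(e)\,f^{-1}e\in Z_e. \tag{5.3}$$

**Proof:** The equivalence of (a) and (b) follows from Lemma 2 and Theorem I with $\sigma=\mathrm{id}$.

(c) $\Rightarrow$ (b). Let $e\in E_\lambda$. Then $\lambda\in\mathfrak t^e$, so the element $f$ lies in $E_\lambda$. We have $fw(e)f^{-1}=ze^{-1}$ with $\lambda(z)=1$, and consequently
$$\mathrm{Tr}\,\tau(w(e))=\mathrm{Tr}\,\tau(e^{-1})=\mathrm{Tr}\,\tau(e)^*.$$
The reps $\tau\circ w$ and $\tau^*$ have the same character.

(a) $\Rightarrow$ (c). The torus $T_e=\exp\mathfrak t^e$ has finite index in the group of elements of $T$ which commute with $e$. That group contains $e^{|\Gamma|}$, so $e^m\in T_e$ for some $m\ge1$. A torus is divisible and has an element whose powers are dense. We can therefore choose $s\in T_e$ such that, with $g=se$, the powers of $g^m=s^me^m$ are dense in $T_e$.

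Since $u$ is class-inverting, there is an $n\in G$ with
$$n\,u(g)\,n^{-1}=g^{-1}. \tag{5.4}$$
Raise this to the $m$-th power and use $u(g^m)=g^{-m}$, which holds because $g^m\in T$. It follows that $n$ commutes with $g^m$, hence with all of $T_e$. As $u(g)=s^{-1}w(e)$ and $g^{-1}=s^{-1}e^{-1}$, eq. (5.4) reduces to
$$n\,w(e)\,n^{-1}=e^{-1}. \tag{5.5}$$

The sum of the positive roots lies in $\mathfrak t^e$ and is a regular dominant vector. Because $n$ fixes it, $n$ preserves $T$ and the set of positive roots. Write $n=tf$ with $t\in G_0$ and $f\in E$. Then $t$ also preserves $T$ and the positive roots, so $t\in T$. Thus $f$ acts trivially on $\mathfrak t^e$, and eq. (5.5) becomes
$$f\,w(e)\,f^{-1}e=t^{-1}\,(e^{-1}te).$$
The left-hand side lies in $E$ and the right-hand side in $T$, so both lie in $Z$. Every weight fixed by $e$ equals 1 on the right-hand side. This proves eq. (5.3). $\Box$

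**The test is finite:** Replacing $e$ by $ze$ with $z\in Z$ multiplies the element in eq. (5.3) by $(fz^{-1}f^{-1})(e^{-1}ze)$. Replacing $f$ by $zf$ multiplies it by $z\,(e^{-1}z^{-1}e)$. Both factors lie in $Z_e$. Hence only the images of $e$ and $f$ in $\Gamma$ matter, even in the presence of $U(1)$ factors. By Lemma 1, only finitely many $w$ have to be tried.

For connected $G$ we have $w(e)e=1$, and (c) always holds. For finite $G$ we have $E=G$ and $\mathfrak t=0$, and (c) says that $w$ is class-inverting.

### 5.3 CP bases, Yukawa couplings and the scalar potential

Following ref. [3], we say that a CP automorphism $u$ has *CP bases* if every irrep has an orthonormal basis with $D(u(g))=D(g)^*$.

**Corollary:** A CP automorphism has CP bases if and only if every admissible irrep $\tau$ of every $E_\lambda$ has an orthonormal basis with $\tau(w(e))=\tau(e)^*$.

**Proof:** An antiunitary operator fixes an orthonormal basis exactly when its square is 1. In an irrep, $J$ and each $J_\lambda$ are unique up to a phase, so their squares are unique. Since $\theta^2=\mathrm{id}$, the operator $J^2$ commutes with $G_0$. It therefore equals 1 if and only if $J_\lambda^2=1$ for all $\lambda$. $\Box$

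In CP bases, the complex conjugate of a $G$-invariant tensor is again invariant. The invariant tensors in any product of irreps thus have a real basis. Real coefficients then make the Yukawa couplings and the scalar potential invariant under the canonical CP transformation $U=\mathbf 1$. For a real scalar multiplet, Schur's lemma allows the reality condition $\phi=W\phi^*$ to be chosen with $W$ real, so this condition is preserved as well.

## 6 Classes of gauge groups

### 6.1 Groups with two components

**Theorem III:** Every compact Lie group with at most two components admits CP and has CP bases. Every finite group $\Gamma$ with $|\Gamma|\ge3$ is the component group of a compact Lie group which does not admit CP.

**Proof:** For $|\Gamma|=1$ let $w$ be inversion on $E=Z$. For $|\Gamma|=2$ write $E=Z\cup Ze$ and put
$$w(z)=z^{-1},\qquad w(ze)=z^{-1}e^{-1}.$$
Because $e^2\in Z$, we have $\pi(e^{-1})=\pi(e)$ and $w(e)^2=w(e^2)$. So $w$ is an automorphism which obeys eq. (5.1). In an admissible irrep $Z$ acts by scalars, and $E_\lambda/Z$ is cyclic. The irrep is therefore one-dimensional, and $\tau\circ w=\tau^*$. Theorem II and the Corollary give the first claim.

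For the second claim, let $I$ be the augmentation ideal of $\mathbf Z[\Gamma]$, and put $L=I\otimes I\otimes I$ and $T=(L\otimes\mathbf R)/L$. The group $\Gamma$ acts faithfully on the torus $T$. Dimension shifting in Tate cohomology [17] gives
$$H^2(\Gamma,T)\cong H^3(\Gamma,L)\cong\hat H^0(\Gamma,\mathbf Z)=\mathbf Z/|\Gamma|\mathbf Z.$$
Let $G$ be the extension of $\Gamma$ by $T$ whose class $\kappa$ is a generator. A solution of eq. (5.1) would invert $T$ and, by faithfulness, induce the identity on $\Gamma$. This requires $\kappa=-\kappa$, which is false for $|\Gamma|\ge3$. $\Box$

In particular, take $G=G_0\rtimes\mathbf Z_2$ with $\mathbf Z_2$ generated by a charge conjugation. By subsect. 5.3, the C-invariant couplings have a basis of CP-invariant ones. This extends the compatibility of C and CP, shown in ref. [3] for Yukawa couplings and simple groups, to couplings of any degree and all connected compact groups.

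### 6.2 Semidirect products and subgroups of maximal rank

For two large classes the criterion depends only on the action of $\Gamma$ on $\mathfrak t$. We write $\Gamma_\lambda=E_\lambda/Z$.

**Theorem IV:** Suppose that either $G=G_0\rtimes\Gamma$ with $\Gamma$ a finite group of pinned automorphisms, or $G$ is a closed subgroup of a compact connected Lie group $K$ and contains a maximal torus of $K$. Then the following are equivalent.

(i) $G$ admits CP.

(ii) For every $\gamma\in\Gamma$ there is an $f\in\Gamma$ which acts trivially on $\mathfrak t^\gamma$ and satisfies $f\gamma f^{-1}=\gamma^{-1}$.

(iii) $\Gamma_\lambda$ is ambivalent for every dominant $\lambda$.

Moreover, CP bases exist if and only if all irreps of all these $\Gamma_\lambda$ are real.

**Proof:** In both cases $\Gamma$ acts faithfully on $\mathfrak t$, so every solution of eq. (5.1) induces the identity on $\Gamma$. We first construct a solution $w_0$ and, for each $\lambda$, a one-dimensional admissible rep $\hat\lambda$ of $E_\lambda$ with
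$$\hat\lambda\circ w_0=\hat\lambda^*. \tag{6.1}$$

In the first case $E=Z\rtimes\Gamma$. We take $w_0(z\gamma)=z^{-1}\gamma$ and $\hat\lambda(z\gamma)=\lambda(z)$.

In the second case let $\theta_K$ be a Chevalley involution of $K$ which inverts $T$. It exchanges opposite root spaces, so it preserves $G_0$. We choose the phases of the $X_j$ such that it restricts to $\theta$. For $e\in E$ the element $\theta_K(e)e^{-1}$ centralizes $T$ and therefore lies in $T$. Thus $\theta_K$ preserves $G$, and we let $w_0$ be its restriction to $E$.

The centralizer $K_\lambda$ of the vector $\lambda$ in $K$ is connected and contains $E_\lambda$. Its roots are orthogonal to $\lambda$, so its irrep $\hat\lambda$ of highest weight $\lambda$ is one-dimensional. The involution $\theta_K$ preserves $K_\lambda$. The characters $\hat\lambda\circ\theta_K$ and $\hat\lambda^*$ agree on $T$, hence on $K_\lambda$, which gives eq. (6.1).

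The admissible irreps are now $\tau=\hat\lambda\otimes\rho$ with $\rho$ an irrep of $\Gamma_\lambda$, and
$$\tau\circ w_0=\hat\lambda^*\otimes\rho,\qquad \tau^*=\hat\lambda^*\otimes\rho^*. \tag{6.2}$$
Hence (iii) implies (i) by Theorem II(b). Reducing eq. (5.3) modulo $Z$ shows that (i) implies (ii). If $\gamma\in\Gamma_\lambda$, the element $f$ in (ii) also lies in $\Gamma_\lambda$, so (ii) implies (iii).

By eq. (6.2) and the Corollary, $w_0$ gives CP bases exactly when all $\rho$ are real. Any other CP automorphism has $w(e)=z(e)w_0(e)$ with $z(e)\in Z$. Theorem II(b), applied to $\hat\lambda$, gives $\lambda(z(e))=1$ for $e\in E_\lambda$. Thus $\tau\circ w=\tau\circ w_0$, and the answer is the same for $w$. $\Box$

**Simple identity component:** Let $G_0$ be simple and let $\Gamma$ act faithfully on its Dynkin diagram. If $|\Gamma|\ge3$, then $G_0$ is $Spin(8)$ or its adjoint form, and $\Gamma$ is $\mathbf Z_3$ or $S_3$. The normal subgroup $\mathbf Z_3$ has order prime to $|Z|$ and fixes no non-trivial element of $Z$. Therefore $H^2(\Gamma,Z)=0$, and Theorem IV applies. The group $\mathbf Z_3$ is not ambivalent, while for $S_3$ the stabilizers are $1$, $\mathbf Z_2$ and $S_3$. Together with Theorem III, this shows that all these groups have CP bases, except $Spin(8)\rtimes\mathbf Z_3$ and its adjoint form, which admit no CP.

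**Quivers:** Let $G=H^n\rtimes\Gamma$ with $H\neq1$ connected, $n\ge3$ and $\Gamma\subset S_n$. Condition (ii) says that each $\gamma$ is inverted by an element of $\Gamma$ which preserves every cycle of $\gamma$.

- For $S_n$ the stabilizers are products of symmetric groups, so CP bases exist.
- The cyclic group is not ambivalent, and the alternating group fails on a 3-cycle. Neither admits CP.
- For the dihedral group of the $n$-gon, CP exists if and only if $n$ is a prime, twice a prime, or 8.

To see the last statement, note that only rotations of order $n/d\ge3$ need checking. Their cycles are the residue classes modulo $d$. A reflection $j\to a-j$ which preserves all these classes exists exactly for $d\le2$. So CP fails precisely when $n$ is a product of two integers $\ge3$.

### 6.3 Maximal subgroups of simple groups

**Theorem V:** Let $K$ be a compact connected simple Lie group, and let $G$ be a maximal closed subgroup which contains a maximal torus. Then $G$ admits CP and has CP bases, except in the last five cases of table 1. In these five cases $G$ does not admit CP.

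The proof is given in apps. A and B.

| $K$ | Lie algebra of $G$ | $\Gamma$ | result |
|---|---|---|---|
| $E_6,E_7,E_8$ | $\mathfrak t$ | Weyl group | CP bases |
| $F_4$ | $so(8)$ | $S_3$ | CP bases |
| $E_6$ | $so(8)\oplus u(1)^2$ | $S_3$ | CP bases |
| $E_7$ | $so(8)\oplus su(2)^3$ | $S_3$ | CP bases |
| $E_8$ | $so(8)^2$ | $S_3\times\mathbf Z_2$ | CP bases |
| $E_6$ | $su(3)^3$ | $S_3$ | no CP |
| $E_7$ | $su(2)^7$ | $GL(3,2)$ | no CP |
| $E_8$ | $su(5)^2$ | $\mathbf Z_4$ | no CP |
| $E_8$ | $su(3)^4$ | $GL(2,3)$ | no CP |
| $E_8$ | $su(2)^8$ | $\mathbf Z_2^3\rtimes GL(3,2)$ | no CP |

*Table 1: Maximal subgroups of maximal rank in the exceptional groups which have more than two components. The first three columns are from ref. [18].*

In the five exceptions, the CP automorphism $\theta_K$ of the unified group preserves $G$ but is not a CP automorphism of $G$. They are counterparts of full rank to the breaking $SU(3)\to T_7$ of ref. [7]. For the trinification subgroup of $E_6$, both $G_0$ and $\Gamma$ have CP bases, so the obstruction comes entirely from the action of $\Gamma$ on $G_0$.

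## 7 The order of CP

**Theorem VI:** (a) If $\Gamma$ acts faithfully on $\mathfrak t$, every CP automorphism is an involution.

(b) There is a group $F$ of order 600 which admits CP and for which the square of every class-inverting automorphism is outer. The same holds for $G_0\times F$ with any connected compact $G_0$.

**Proof:** (a) By faithfulness, $w(e)=z(e)e$ with $z(e)\in Z$. Then $w^2(e)=z(e)^{-1}z(e)e=e$, and also $\theta^2=\mathrm{id}$.

(b) Over the field $\mathbf F_5$ consider the matrices
$$a=\begin{pmatrix}2&0\\0&3\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad x=\begin{pmatrix}2&0\\0&1\end{pmatrix}. \tag{7.1}$$
The first two generate a quaternion group $Q$, which is a Sylow 2-subgroup of $SL(2,5)$. Its normalizer $B$ in $SL(2,5)$ is the binary tetrahedral group of order 24. The quotient $B/Q\cong\mathbf Z_3$ permutes $\langle a\rangle,\langle b\rangle,\langle ab\rangle$ cyclically. The seven conjugacy classes of $B$ are distinguished by the order of an element and its image in $B/Q$. Being a Sylow normalizer, $B$ is its own normalizer in $SL(2,5)$. We put
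$$F=\mathbf F_5^2\rtimes B. \tag{7.2}$$

*The classes of $F$.* A non-trivial element of $SL(2,5)$ with eigenvalue 1 has order 5. Hence $1-h$ is invertible for every $h\neq1$ in $B$. It follows that $B$ acts freely, and so transitively, on the 24 non-zero vectors, which therefore form one class. It also follows that $(v,h)$ is conjugate to $(0,h)$ for $h\ne1$.

*Existence.* We have $xax^{-1}=a$ and $xbx^{-1}=ab$. So $x$ normalizes $Q$ and $B$. It exchanges $\langle b\rangle$ with $\langle ab\rangle$ and thus inverts $B/Q$. Conjugation by $x$ is therefore class-inverting on $B$. By the description of the classes, $(v,h)\mapsto(xv,xhx^{-1})$ is class-inverting on $F$.

*The square.* Any automorphism $u$ of $F$ preserves the normal Sylow subgroup $\mathbf F_5^2$ and acts on it by a matrix $y$. This matrix normalizes $B$, and $u$ induces conjugation by $y$ on the quotient $B$. For inner $u$ we have $\det y=1$.

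Suppose that $\det y=\pm1$. Both values are squares in $\mathbf F_5$, so a scalar multiple of $y$ lies in $SL(2,5)$, hence in $B$. Then $u$ acts trivially on $B/Q\cong\mathbf Z_3$ and is not class-inverting. A class-inverting $u$ must therefore have $\det y=\pm2$. This gives $\det y^2=-1$, so $u^2$ is outer.

Finally, $\theta\times u$ is class-inverting on $G_0\times F$. Every class-inverting automorphism of this product induces one of the component group $F$, so its square is outer. $\Box$

The group $F$ is one of Zassenhaus' sharply 2-transitive groups [19], and Frobenius groups are a known source of class-preserving outer automorphisms [20]. The point here is that such an automorphism is forced to appear as the square of CP. The computer search of ref. [6] stopped at order 150.

In a theory with a faithful rep of $F$, the square of a class-inverting CP transformation is never a group element times a transformation which commutes with $F$. Imposing such a CP therefore always enlarges the internal symmetry by an outer automorphism.

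Part (a) does not imply the existence of CP bases. Let the quaternion group $Q$ act on $U(1)^4=\mathbf H/\mathbf Z^4$ by left multiplication. Every stabilizer is trivial or equal to $Q$, which is ambivalent but has a pseudoreal doublet. By Theorem IV, $U(1)^4\rtimes Q$ admits CP but has no CP bases.

## 8 Comments and conclusions

For a connected gauge group, CP places no condition on the matter content [3]. We have found the exact range of this statement among all compact Lie groups. It holds if and only if the finite test of Theorem II is passed. If the test fails, Lemma 3 provides a matter content for which no CP-type transformation at all is compatible with the group.

The statement, together with the reality of the Clebsch–Gordan coefficients, survives the gauging of a single charge conjugation or left–right exchange. It can fail for every larger component group. It does fail for trinification with its cyclic symmetry, for most circular quivers, and for five maximal subgroups of maximal rank in $E_6$, $E_7$ and $E_8$. A model with a special matter content or special couplings may still conserve CP in these cases.

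When CP exists, it need not be of order two, even modulo inner automorphisms. In our example this order is four. We have not determined whether a group can force order eight or higher.

## Appendices

### A Proof of Theorem V for the classical groups

Since $K$ is simple and $G$ is maximal, $G$ is the normalizer of $G_0$. Hence $\Gamma$ is the subgroup of the Weyl group of $K$ which preserves the set of simple roots of $G_0$. By Theorem IV it suffices to show that all irreps of all $\Gamma_\lambda$ are real.

In the usual coordinates the Weyl group consists of permutations for $su(n)$, of signed permutations for $so(2n+1)$ and $sp(2n)$, and of signed permutations with $\delta=1$ for $so(2n)$. Here $\delta$ is the product of the signs.

After a signed permutation, the roots of $G_0$ split into standard systems of type $A$, $B$, $C$ or $D$ on disjoint blocks of coordinates. A coordinate which appears in no root counts as a block of type $A$. The signed permutations of one block which preserve its simple roots form a group $R$ of order at most two:

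- for type $A$ it is generated by $(x_1,\dots,x_m)\to(-x_m,\dots,-x_1)$;
- for type $D$ it is generated by $x_m\to-x_m$;
- for types $B$ and $C$ it is trivial.

For $K$ of type $su(n)$ we put $R=1$. Equal blocks can be permuted. Thus $\Gamma$ is a product of groups $R^k\rtimes S_k$, or the kernel of $\delta$ in such a product.

Conjugating by an element of $\prod R^k$, we may assume that block components of $\lambda$ which are related by $R$ are equal. Then $\Gamma_\lambda=A\rtimes P$. Here $P$ is a product of symmetric groups, and $A$ is either $\mathbf Z_2^r$, with $P$ permuting the factors, or the kernel of $\delta$ in $\mathbf Z_2^r$.

The characters of $\mathbf Z_2^r$ correspond to subsets of the $r$ factors, and $\delta$ corresponds to a union $d$ of $P$-orbits. A character of $\ker\delta$ is a subset taken up to complementation inside $d$. The stabilizer in $P$ of a character of $A$ is therefore of the form $P_1$ or $P_1\times((P_2\times P_2)\rtimes\mathbf Z_2)$, with $P_1$ and $P_2$ products of symmetric groups. All irreps of such groups are real.

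Every irrep of $A\rtimes P$ is induced from the product of a character of $A$, with values $\pm1$, and an irrep of its stabilizer. It is therefore real. $\Box$

### B Proof of Theorem V for the exceptional groups

By Theorem III we may assume $|\Gamma|\ge3$. The complexification of $G$ lies in a maximal closed subgroup $M$ of the complexification of $K$, and $G=K\cap M$ by maximality. If $M$ were parabolic, $G$ would be connected. So $M$ is reductive of maximal rank, and $G$ is its compact form. By the classification of ref. [18], the possibilities with more than two components are those of table 1. We apply Theorem IV, using standard branching rules [1].

**Normalizers of the torus:** The stabilizer of a vector in a Weyl group is again a Weyl group, and all irreps of Weyl groups can be realized over $\mathbf Q$ [21]. Hence CP bases exist.

**The four cases containing $so(8)$:** For $F_4$ the group $\Gamma$ is the triality group, which permutes the three outer nodes $v,s,c$. In the other cases $\Gamma$ preserves the decompositions
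$$27=8_v+8_s+8_c+1+1+1,$$
$$56=(8_v;2,1,1)+(8_s;1,2,1)+(8_c;1,1,2)+(1;2,2,2),$$
$$248=(28,1)+(1,28)+(8_v,8_v)+(8_s,8_s)+(8_c,8_c).$$
In the first line, the weights of the singlets span $u(1)^2$ and are $-2$ times the charges of the three octets. The singlets of $E_6$, the $su(2)$ factors of $E_7$ and the outer nodes of the second $so(8)$ of $E_8$ thus carry the labels $v,s,c$ as well.

In each case $S_3$ acts by permuting these labels, and $\mathfrak t$ is spanned by labelled triples and $S_3$-invariant vectors. A vector fixed by an element of order three is therefore fixed by all of $S_3$. Consequently $\Gamma_\lambda$ is $S_3$, $S_3\times\mathbf Z_2$ or a subgroup of $\mathbf Z_2^2$, and all its irreps are real.

**The case $su(3)^3\subset E_6$:** Let $a_i$ and $b_i$ be the highest weights of $3$ and $\bar3$ of the $i$-th factor, with $i$ taken modulo 3. The group $\Gamma$ permutes these six weights. It preserves the set of pairs $\{a_i,b_i\}$ and, because of the decomposition of the $27$ in sect. 2, the set of pairs $\{a_i,b_{i+1}\}$. The two kinds of pairs are the alternate edges of a hexagon. An element which fixes one vertex fixes its neighbours and is thus trivial, so $\Gamma$ acts freely on the vertices.

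Let $\gamma$ have order three and let $\lambda$ be the sum over one of its orbits. An element of $\Gamma_\lambda$ preserves this orbit, so $\Gamma_\lambda=\langle\gamma\rangle$. This group is not ambivalent.

**The last four cases:** Already $\Gamma$ itself, the stabilizer of $\lambda=0$, is not ambivalent. This is clear for $\mathbf Z_4$. The group $GL(3,2)$ has a complex irrep of dimension three, and so does its extension by $\mathbf Z_2^3$. In $GL(2,3)$, a matrix with determinant $-1$ and trace $1$ has an inverse with trace $-1$. $\Box$
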